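\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathcal{D}}
\newcommand\V{\mathcal{V}}
\newcommand\Eo{E^{(\omega)}}

\begin{document}

\title[Spaces of quasianalytic vectors]{Quasinormability and property $(\Omega)$ for spaces of quasianalytic vectors associated with Lie group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a continuous representation of a real Lie group $G$ on a Fr\'echet space $E$ and a weight function $\omega(t)=o(t)$, possibly quasianalytic. We show that if $E$ satisfies $(\Omega)$, then the space $\Eo$ of ultradifferentiable vectors of Beurling type satisfies $(\Omega)$ and is dense in $E$. No growth condition on the representation is needed, and both conclusions break down at the analytic endpoint. Quasinormability, in contrast, passes from $E$ to $\Eo$ for all representations of $G$ if and only if $\omega$ is non-quasianalytic or the identity component of $G$ is compact. We also characterize both properties for weighted function spaces on Lie groups that need not be unimodular.
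\end{abstract}

\maketitle

\section{Introduction}

This article determines for which Beurling classes the spaces of ultradifferentiable vectors of a Lie group representation inherit quasinormability and the property $(\Omega)$ from the representation space. These two invariants, introduced by Grothendieck \cite{Grothendieck} and by Vogt and Wagner \cite{VW}, enter the lifting and splitting theorems for Fr\'echet spaces; see \cite{MV}.

Let $\pi$ be a continuous representation of a Lie group $G$ on a Fr\'echet space $E$. Debrouwere \cite{Deb} proved that, for $G=\R^n$, the space $E^\infty$ of smooth vectors is quasinormable whenever $E$ is. Debrouwere, Huttener, and Vindas \cite[Theorems 6.1 and 6.4]{DHV} then showed, for arbitrary $G$, that both quasinormability and $(\Omega)$ pass from $E$ to $E^\infty$, and also to the space $\Eo$ of ultradifferentiable vectors provided that the weight function $\omega$ is \emph{non-quasianalytic}, that is,
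\begin{equation}\label{nqa}
\int_1^\infty \frac{\omega(t)}{t^2}\,dt<\infty .
\end{equation}
Their proofs rely on compactly supported functions of the class, which exist only under \eqref{nqa}.

The natural range for Beurling classes on analytic manifolds is larger, namely $\omega(t)=o(t)$ \cite[Remark 3.4]{DHV}. It includes weights such as $t/\log t$. The work on analytic and quasianalytic vectors that we know of restricts either the group or the growth of $\pi$. The density theorems of Nelson \cite{Nelson} and G\aa rding \cite{Garding} concern Banach spaces, and the factorization theorems of \cite{GKL,DPV,DHV2} assume a growth condition or a compact group. Without such restrictions, integrals against quasianalytic kernels need not converge.

Our main result covers the whole range without any restriction on $G$ or $\pi$.

\begin{theorem}\label{thm-omega}
Let $\omega$ be a weight function with $\omega(t)=o(t)$ and let $\pi$ be a continuous representation of a Lie group on a Fr\'echet space $E$. If $E$ satisfies $(\Omega)$, then $\Eo$ satisfies $(\Omega)$ and is dense in $E$.
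\end{theorem}

For quasinormability, the hypothesis \eqref{nqa} turns out to be necessary. We write $G_0$ for the identity component of $G$.

\begin{theorem}\label{thm-qn}
Let $G$ be a Lie group and let $\omega$ be a weight function with $\omega(t)=o(t)$. The following statements are equivalent:
\begin{enumerate}[(i)]
\item $\Eo$ is quasinormable for every continuous representation of $G$ on a quasinormable Fr\'echet space $E$.
\item $\omega$ is non-quasianalytic or $G_0$ is compact.
\end{enumerate}
\end{theorem}

Quasinormability is nevertheless inherited, for all $G$ and $\omega$, if $\pi$ grows at most doubly exponentially (Theorem \ref{thm-growth}). Next, Theorem \ref{thm-omega} does not extend to the analytic endpoint. Set $\omega_1(t)=\max\{0,t-1\}$, so that $E^{(\omega_1)}$ is the space of entire vectors.

\begin{theorem}\label{thm-end}
\leavevmode
\begin{enumerate}[(i)]
\item If $G_0$ is not compact, there is a continuous representation of $G$ on a Fr\'echet space $E$ with $(\Omega)$ such that $E^{(\omega_1)}$ is not even quasinormable.
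\item There is a continuous representation of $\R$ on a non-zero Fr\'echet space with $(\Omega)$ that has no non-zero analytic vector.
\end{enumerate}
\end{theorem}

Thus $o(t)$ cannot be replaced by $O(t)$ in Theorem \ref{thm-omega}. We do not treat oscillating weights with $\liminf\omega(t)/t=0<\limsup\omega(t)/t$, which lie outside the Beurling framework of \cite{DHV,DHV2}.

The proof of Theorem \ref{thm-omega} uses operators $S_N$ whose kernels have a fixed compact support and obey analytic estimates up to order $2N$. As in \cite{DM,DHV}, they are products of convolutions along one-parameter subgroups. They describe $\Eo$ through direct and inverse approximation theorems of Jackson--Bernstein type (Section \ref{sect-aux}). Each application of $S_N$ loses one seminorm of $E$. The key point is that $(\Omega)$ recovers this seminorm at a cost that can be paid by multiplying $N$ by a constant. This leads to a convergent iteration in the spirit of Nash and Moser \cite{Moser} (Section \ref{sect-main}). The counterexamples are constructed in Section \ref{sect-counter}.

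We close with an application. Let $\V=(v_j)_{j\in\N}$ be a \emph{weight function system} on $G$, that is, a non-decreasing sequence of positive continuous functions such that
\begin{equation}\label{wfs}
\forall K\subseteq G\text{ compact}\ \forall i\ \exists j\ge i,\,C>0\ \forall x\in G,\,y\in K\colon\ v_i(xy)\le Cv_j(x).
\end{equation}
Let $\D_{L^p_\V}(G)$ be the Fr\'echet space of all $f\in C^\infty(G)$ such that $v_jDf\in L^p(G)$, with respect to right Haar measure, for all $j$ and all left-invariant differential operators $D$. Consider the conditions
\begin{gather}
\forall i\ \exists j\ge i\ \forall m\ge j\ \forall\varepsilon\in(0,1]\ \exists C>0\colon\ \frac1{v_j}\le\frac{\varepsilon}{v_i}+\frac{C}{v_m}\ \text{ on }G,\label{VQ}\\
\forall i\ \exists j\ge i\ \forall m\ge j\ \exists C,s>0\ \forall\varepsilon\in(0,1]\colon\ \frac1{v_j}\le\frac{\varepsilon}{v_i}+\frac{C}{\varepsilon^sv_m}\ \text{ on }G.\label{VO}
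\end{gather}

\begin{theorem}\label{thm-Lp}
Let $G$ be any Lie group and let $1\le p\le\infty$. Then $\D_{L^p_\V}(G)$ is quasinormable if and only if \eqref{VQ} holds, and it satisfies $(\Omega)$ if and only if \eqref{VO} holds.
\end{theorem}

In \cite[Theorem 1.2]{DHV} the necessity is obtained only if $p=\infty$ or $G$ is unimodular. In Section \ref{sect-weighted} we prove a more general statement, which confirms the conjecture in \cite[Remark 8.5]{DHV}.

\section{Spaces of ultradifferentiable vectors}\label{sect-prelim}

From now on, a \emph{weight function} (cf.\ \cite{BMT}) is a continuous increasing function $\omega\colon[0,\infty)\to[0,\infty)$ that vanishes on $[0,1]$ and satisfies
\[
\omega(2t)=O(\omega(t)),\qquad \omega(t)=o(t),\qquad \log t=o(\omega(t)),\qquad \varphi(u)=\omega(e^u)\text{ is convex}.
\]
It is \emph{quasianalytic} if \eqref{nqa} fails. We fix a weight function $\omega$. The growth conditions will be used constantly in the following form: for all $a,b>0$ there is $C>0$ such that
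\[
t^a\le Ce^{\omega(t)},\qquad e^{-bt}\le Ce^{-a\omega(t)},\qquad \omega(at)\le C\omega(t)+C,\qquad t\ge 0.
\]
For $\lambda>0$ and $j\in\N=\{0,1,\dots\}$, put
\[
\Theta_\lambda(j)=\sup_{t\ge1}t^je^{-\lambda\omega(t)} .
\]
This equals $\exp(\lambda\varphi^*(j/\lambda))$, where $\varphi^*$ is the Young conjugate of $\varphi$.

\begin{lemma}\label{lem-weight}
Let $\mu>0$. For every sufficiently large $t$ there is an integer $1\le j\le t$ such that $t^{-j}\Theta_\mu(j)\le te^{-\mu\omega(t)}$.
\end{lemma}
\begin{proof}
Let $\tau$ be the right derivative of $\mu\varphi$ at $\log t$. By convexity, $\mu\omega(u)\ge\mu\omega(t)+\tau\log(u/t)$ for $u\ge1$. Taking $u=1$ and $u=et$ shows that $1\le\tau\le t$ for large $t$. For $j=\lfloor\tau\rfloor$ we get
\[
\Theta_\mu(j)\le\sup_{u\ge1}u^\tau e^{-\mu\omega(u)}\le t^\tau e^{-\mu\omega(t)}\le t^{j+1}e^{-\mu\omega(t)}.\qedhere
\]
\end{proof}

Let $G$ be a second countable real Lie group of dimension $n\ge1$ with identity $e_G$, and fix a basis $X_1,\dots,X_n$ of its Lie algebra. Let $\pi$ be a (strongly) continuous representation of $G$ on a complex Fr\'echet space $E$. By the Banach--Steinhaus theorem, $\pi(K)$ is equicontinuous for compact $K\subseteq G$. We denote by $E^j$, $j\in\N\cup\{\infty\}$, the Fr\'echet space of vectors with $C^j$ orbits. The space $E^\infty$ is dense in $E$ \cite{Garding47}. We write $Xv=\frac{d}{dt}\big|_{t=0}\pi(\exp tX)v$, and $X^\alpha=X_{\alpha_1}\cdots X_{\alpha_j}$ for $\alpha\in\{1,\dots,n\}^j$.

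The Fr\'echet space $\Eo$ consists of those $v\in E^\infty$ for which the seminorms
\begin{equation}\label{def-Eo}
\sup_{j\in\N}\ \max_{\alpha\in\{1,\dots,n\}^j}\frac{p(X^\alpha v)}{\Theta_\lambda(j)}
\end{equation}
are finite, where $\lambda>0$ and $p$ runs over the continuous seminorms on $E$. This is the space of vectors with orbits of class $(\omega)$ considered in \cite[Proposition 4.2]{DHV}. It does not depend on the basis, since for all $a\ge1$ and $\lambda>0$ there are $C,\mu$ with $a^j\Theta_\mu(j)\le C\Theta_\lambda(j)$ for all $j$. We define $E^{(\omega_1)}$ by the same formula.

A Fr\'echet space is \emph{quasinormable} if for each $0$-neighborhood $U$ there is a $0$-neighborhood $V$ such that for each $\varepsilon>0$ we have $V\subseteq\varepsilon U+\mathcal B$ for some bounded set $\mathcal B$. It satisfies $(\Omega)$ if
\[
\forall U\ \exists V\ \forall W\ \exists C,s>0\ \forall\varepsilon\in(0,1]\colon\ V\subseteq\varepsilon U+C\varepsilon^{-s}W,
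\]
where $U,V,W$ are absolutely convex $0$-neighborhoods. Both properties are stable under quotients and countable products, and $(\Omega)$ implies quasinormability. There are Fr\'echet spaces that are not quasinormable \cite[Chapters 26--29]{MV}.

\section{Some auxiliary results}\label{sect-aux}

\subsection{Smoothing operators}
Put $\Phi(t)=\exp(t_1X_1)\cdots\exp(t_nX_n)$. Fix $\delta\in(0,1]$ such that $\Phi$ is an analytic diffeomorphism on a neighborhood of $Q=[-\delta,\delta]^n$, and set $K_0=\Phi(Q)$.

\begin{lemma}\label{lem-kernel}
Let $A=24/\delta$. For each integer $N\ge1$ there are $k_N\in C^{2N}(\R)$ and $\psi_{N,l}\in L^1(\R)$, $1\le l\le2N$, all supported in $[-\delta,\delta]$, such that
\[
\|k_N^{(j)}\|_{L^1}\le(AN)^{j+1}\quad(0\le j\le2N),\qquad \|\psi_{N,l}\|_{L^1}\le AN^{1-l},
\]
and
\begin{equation}\label{kernel-id}
f(0)-\int_\R k_N(t)f(t)\,dt=\int_\R\psi_{N,l}(t)f^{(l)}(t)\,dt,\qquad f\in C^l(\R;E).
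\end{equation}
\end{lemma}
\begin{proof}
We use the polynomial
\[
P(y)=\sum_{i=N+1}^{2N+1}\binom{2N+1}{i}y^i(1-y)^{2N+1-i},
\]
familiar from the construction of wavelets \cite[Chapter 6]{Daub}. On $[0,1]$ it satisfies $P(y)+P(1-y)=1$ and $0\le P(y)\le\min\{1,(4y)^{N+1}\}$. The function $b(\xi)=(\sin\xi/\xi)^2$ satisfies $0\le b(\xi)\le\min\{1,\xi^{-2}\}$ and $1-b(\xi)\le\xi^2/3$ on $\R$. Let $R=6N/\delta$ and $F(\xi)=P(b(\xi/R))$. Then $F$ is entire of exponential type at most $2(2N+1)/R\le\delta$, and for real $\xi$
\[
0\le F(\xi)\le\min\{1,(2R/|\xi|)^{2N+2}\},\qquad 0\le1-F(\xi)\le\min\{1,(|\xi|/N)^{2N+2}\}.
\]
Hence $\xi^{2N}F\in L^1$, the functions $(1-F)/\xi^l$ are entire, and
\[
\|\xi^jF\|_{L^2}^2\le4(2R)^{2j+1},\qquad\|(1-F)/\xi^l\|_{L^2}^2\le4N^{1-2l}.
\]
By the Paley--Wiener theorem, there are $k_N$ and $\psi_{N,l}$, supported in $[-\delta,\delta]$, with
\[
F(\xi)=\int k_N(t)e^{it\xi}\,dt,\qquad\frac{1-F(\xi)}{(i\xi)^l}=\int\psi_{N,l}(t)e^{it\xi}\,dt .
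\]
The $L^1$-bounds follow from Plancherel's theorem and the Cauchy--Schwarz inequality. The identity \eqref{kernel-id} holds for $f(t)=e^{it\xi}$, hence for all scalar $C^l$-functions, and by the Hahn--Banach theorem for $E$-valued ones.
\end{proof}

For $\kappa\in C(\R^n)$ supported in $Q$, let $\Pi(\kappa)v=\int\kappa(t)\pi(\Phi(t))v\,dt$. We define
\[
S_N=\Pi(\kappa_N),\qquad\kappa_N=k_N\otimes\cdots\otimes k_N .
\]
Choose an increasing fundamental sequence $(\|\cdot\|_m)_{m\in\N}$ of seminorms on $E$ with
\begin{equation}\label{seq}
\sup_{x\in K_0}\|\pi(x)v\|_m\le\|v\|_{m+1},\qquad v\in E,\ m\in\N .
\end{equation}
Write $U_m=\{v\in E\mid\|v\|_m\le1\}$ and $\|v\|_{m,j}=\max_{\alpha\in\{1,\dots,n\}^j}\|X^\alpha v\|_m$.

\begin{proposition}\label{prop-S}
We have $S_N(E)\subseteq E^{2N}$. There are $B\ge A^n$ and an integer $\Lambda\ge5$ such that the following hold for all $m\in\N$ and all integers $N\ge1$.
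\begin{enumerate}[(i)]
\item $\|S_Nv\|_{m,j}\le BN^n(BN)^j\|v\|_{m+1}$ for $v\in E$ and $0\le j\le2N$.
\item $\|v-S_Nv\|_{m,j}\le B^{j+1}N^{n-l}\|v\|_{m+1,j+l}$ for $j\in\N$, $1\le l\le2N$, and $v\in E^{j+l}$.
\item $\|(1-S_M)S_Nv\|_{m,j}\le(B^2N)^je^{-N}\|v\|_{m+2}$ for $v\in E$, $N\ge2n$, $M\ge\Lambda N$, and $0\le j\le N$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Write $\Pi(\kappa)v$ as an integral against left Haar measure, which has a positive analytic density in the coordinates $\Phi$. Left invariance then shows that $\Pi(\kappa)v\in E^j$ if $\kappa\in C^j$, and that $X_i\Pi(\kappa)v=\Pi(D_i\kappa)v$, where
\[
D_i=a_{i0}+\sum_{r=1}^na_{ir}\partial_r
\]
has coefficients that are analytic near $Q$. Choose $H\ge1$ with $|\partial^\gamma a_{ir}|\le H^{|\gamma|+1}|\gamma|!$ on $Q$ for all $\gamma,i,r$. Let $T=\max\{A,4H\}N$.

Suppose that $\|\partial^\beta\kappa\|_{L^1}\le cT^{|\beta|}$ for $|\beta|\le J$, where $J\le2N$. For $|\beta|\le J-1$, Leibniz' rule gives
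\[
\|\partial^\beta D_i\kappa\|_{L^1}\le(n+1)\sum_{q=0}^{|\beta|}\binom{|\beta|}{q}H^{q+1}q!\,cT^{|\beta|+1-q}\le2(n+1)HT\,cT^{|\beta|},
\]
because $\binom{|\beta|}{q}q!\le(2N)^q$ and $2NH/T\le1/2$. The function $\kappa_N$ satisfies the assumption with $c=(AN)^n$ and $J=2N$. By induction,
\[
\|D_{\alpha_1}\cdots D_{\alpha_j}\kappa_N\|_{L^1}\le(AN)^n(2(n+1)HT)^j,\qquad j\le2N .
\]
Together with \eqref{seq}, this proves (i).

(ii) We have $S_N=S_{N,1}\cdots S_{N,n}$, where $S_{N,i}v=\int k_N(t)\pi(\exp tX_i)v\,dt$. By \eqref{kernel-id},
\[
v-S_Nv=\sum_{i=1}^nS_{N,1}\cdots S_{N,i-1}(v-S_{N,i}v)=\sum_{i=1}^n\int_{K_0}\pi(x)X_i^lv\,d\mu_i(x)
\]
with measures $\mu_i$ of total variation at most $A^nN^{n-l}$. Since $X\pi(x)=\pi(x)\operatorname{Ad}(x^{-1})X$, there is a constant $c$, depending only on $K_0$ and the basis, such that $\|\pi(x)w\|_{m,j}\le c^j\|w\|_{m+1,j}$ for $x\in K_0$ and $w\in E^j$. This gives (ii), after enlarging $B$.

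(iii) Apply (ii) to $S_M$ and the vector $S_Nv$ with $l=N$, and then use (i). We obtain
\[
\|(1-S_M)S_Nv\|_{m,j}\le(B^2N)^j\,B^{N+2}N^{2n}(N/M)^{N-n}\|v\|_{m+2}.
\]
For $N\ge2n$ we have $B^{N+2}N^{2n}(N/M)^{N-n}\le(B^2e^{2n}\Lambda^{-1/2})^N$. It thus suffices to take $\Lambda\ge B^4e^{4n+2}$.
\end{proof}

We record two consequences of the case $j=0$. First,
\begin{equation}\label{crude}
\|z-S_Mz\|_m\le2BM^n\|z\|_{m+1},\qquad z\in E .
\end{equation}
Second, writing $z=(z-S_Nw)+S_Nw$, we find for all $z,w\in E$ that
\begin{equation}\label{tail}
\|z-S_Mz\|_m\le2BM^n\|z-S_Nw\|_{m+1}+e^{-N}\|w\|_{m+2},\qquad N\ge2n,\ M\ge\Lambda N .
\end{equation}

\subsection{A description of $\Eo$ by approximation}
Set $B_1=eB^2\Lambda$ and fix $L\ge1$ with $\omega(B_1t)\le L\omega(t)+L$ for all $t\ge0$. For $v\in E$, define
\[
|v|_{m,\lambda}=\|v\|_m+\sup_{N\ge1}e^{\lambda\omega(N)}\|v-S_Nv\|_m\in[0,\infty].
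\]
Estimating the terms with index $M<\Lambda N$ by \eqref{crude}, we get, for all $z\in E$ and $N\ge1$,
\begin{equation}\label{split}
|z|_{m,\lambda}\le C_\lambda e^{(\lambda+1)L\omega(N)}\|z\|_{m+1}+\sup_{M\ge\Lambda N}e^{\lambda\omega(M)}\|z-S_Mz\|_m .
\end{equation}

\begin{proposition}\label{prop-char}
A vector $v\in E$ belongs to $\Eo$ if and only if $|v|_{m,\lambda}<\infty$ for all $m\in\N$ and $\lambda>0$. These seminorms generate the topology of $\Eo$.
\end{proposition}
\begin{proof}
Let $v\in E^\infty$ satisfy $\|v\|_{m+1,j}\le\Theta_{\lambda+1}(j)$ for all $j$. Proposition \ref{prop-S}(ii) and Lemma \ref{lem-weight} give
\[
\|v-S_Nv\|_m\le BN^{n+1}e^{-(\lambda+1)\omega(N)}\le Ce^{-\lambda\omega(N)}
\]
for all $N$ beyond a bound that depends only on $\lambda$. The other $N$ are covered by \eqref{crude}. Hence $|\cdot|_{m,\lambda}$ is finite and continuous on $\Eo$.

Conversely, suppose that all $|v|_{m,\lambda}$ are finite. Let $\lambda>0$ and $\mu=\lambda L+1$. Fix $j\in\N$ and put $N_k=\Lambda^k\max\{j,2n\}$. In $E$ we have
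\begin{equation}\label{series}
v=S_{N_0}v+\sum_{k\ge0}d_k,\qquad d_k=S_{N_{k+1}}(1-S_{N_k})v-(1-S_{N_{k+1}})S_{N_k}v .
\end{equation}
Below, $C$ is independent of $j,k,v$. By parts (i) and (iii) of Proposition \ref{prop-S},
\[
\|d_k\|_{m,i}\le CN_k^n(B_1N_k)^ie^{-\mu\omega(N_k)}|v|_{m+2,\mu},\qquad i\le j .
\]
Since $e^{-j}\le e^{2n-N_0}\le Ce^{-\mu\omega(N_0)}$, part (i) also gives
\[
\|S_{N_0}v\|_{m,j}\le CN_0^n(B_1N_0)^je^{-\mu\omega(N_0)}|v|_{m+2,\mu}.
\]
Now $(B_1N_k)^i\le\Theta_\lambda(i)e^{\lambda\omega(B_1N_k)}\le C\Theta_\lambda(i)e^{\lambda L\omega(N_k)}$, and $\sum_{N\ge1}N^ne^{-\omega(N)}<\infty$. Therefore \eqref{series} converges in $E^j$, and $\|v\|_{m,j}\le C\Theta_\lambda(j)|v|_{m+2,\mu}$. As $j$ was arbitrary, the result follows.
\end{proof}

\section{Main results}\label{sect-main}

\subsection{Quasinormability}
We say that $\pi$ has \emph{at most doubly exponential growth} if for each compact $K\subseteq G_0$ and each $m$ there are $m'$ and $c>0$ such that
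\[
\|\pi(x_1\cdots x_k)v\|_m\le\exp(e^{ck})\|v\|_{m'},\qquad k\ge1,\ x_1,\dots,x_k\in K,\ v\in E .
\]
This holds for Banach representations, for the $F$-representations of \cite{GKL}, and for all continuous representations if $G_0$ is compact.

\begin{theorem}\label{thm-growth}
If $\pi$ has at most doubly exponential growth and $E$ is quasinormable, then $\Eo$ is quasinormable.
\end{theorem}
\begin{proof}
Let $\eta(t)=\sup_{u\ge t}\omega(u)/u$, which tends to $0$. Define $N_0=2n$ and $N_{k+1}=N_k\max\{\Lambda,\lfloor\eta(N_k)^{-1/2}\rfloor\}$. Then
\begin{equation}\label{Nk}
N_{k+1}/N_k\to\infty,\qquad\omega(\Lambda N_{k+1})=o(N_k).
\end{equation}
For $w\in E$ and $k\ge i$, define $w_{i,i}=w$ and $w_{i,k+1}=S_{N_k}w_{i,k}$. The vector $w_{i,k}$ is an integral of $\pi(x)w$ over products $x$ of at most $k$ elements of $K_0$, against a measure of total variation at most $(BN_k^n)^k$. By \eqref{Nk}, both $k\log(BN_k^n)$ and $e^{ck}$, for any $c$, are $o(N_k)$. Hence for each $m$ there is $m'\ge m+3$ such that
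\[
\|w_{i,k}\|_{m+3}\le Ce^{N_k/2}\|w\|_{m'} .
\]
Here and below, constants do not depend on $i,k,M$ or the vectors unless this is indicated.

Proposition \ref{prop-S}(iii) gives $\|w_{i,k+1}-w_{i,k+2}\|_{m+1}\le Ce^{-N_k/2}\|w\|_{m'}$. So $T_iw=\lim_kw_{i,k}$ exists in $E$, and
\begin{equation}\label{T1}
\|T_iw-S_{N_k}w_{i,k}\|_{m+1}\le Ce^{-N_k/2}\|w\|_{m'},\qquad k\ge i .
\end{equation}
Given $M\ge\Lambda N_i$, choose $k\ge i$ with $\Lambda N_k\le M<\Lambda N_{k+1}$. By \eqref{tail}, \eqref{T1}, and \eqref{Nk}, we have for every $\mu>0$
\begin{equation}\label{T2}
\|(1-S_M)T_iw\|_m\le CM^ne^{-N_k/2}\|w\|_{m'}\le C_\mu e^{-\mu\omega(M)}\|w\|_{m'} .
\end{equation}
Insert \eqref{T1} with $k=i$ and \eqref{T2} into \eqref{split} with $N=N_i$, first for $z=T_iw$ and then for $z=v-T_iv$. For $\lambda>0$ and $\mu=(\lambda+1)L+2$, this yields
\begin{equation}\label{T3}
|T_iw|_{m,\lambda}\le C_{i,\lambda}\|w\|_{m'},\qquad|v-T_iv|_{m,\lambda}\le C_\lambda e^{-\omega(N_i)}|v|_{m',\mu}.
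\end{equation}
In particular, $T_i\colon E\to\Eo$ is continuous.

Now fix $m$ and $\lambda$. As $E$ is quasinormable, there is $m''\ge m'$ such that for each $\rho>0$ we have $U_{m''}\subseteq\rho U_{m'}+\mathcal B_\rho$ with $\mathcal B_\rho$ bounded in $E$. Given $\varepsilon>0$, choose $i$ with $C_\lambda e^{-\omega(N_i)}\le\varepsilon/2$, and then $\rho=\varepsilon/(2C_{i,\lambda})$. If $v\in\Eo$ and $|v|_{m'',\mu}\le1$, write $v=u+b$ with $u\in\rho U_{m'}$ and $b\in\mathcal B_\rho$. By \eqref{T3},
\[
|v-T_ib|_{m,\lambda}\le|v-T_iv|_{m,\lambda}+|T_iu|_{m,\lambda}\le\varepsilon .
\]
Since $T_i(\mathcal B_\rho)$ is bounded in $\Eo$, the proof is complete.
\end{proof}

\subsection{The condition $(\Omega)$}
In this subsection $E$ satisfies $(\Omega)$, and $\pi$ is arbitrary. Passing to a subsequence of the seminorms preserves \eqref{seq}. We may therefore assume that
\begin{equation}\label{Om}
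\forall m,l\in\N\ \exists s\ge1\ \forall a\ge1\colon\ U_{m+1}\subseteq e^{-a}U_m+e^{sa}U_l .
\end{equation}
The next lemma is one step of the iteration. Note that $w'$ is controlled in a stronger seminorm than $w$.

\begin{lemma}\label{lem-step}
For each $m\in\N$ there are integers $\Gamma_m\ge\Lambda$ and $R_m\ge2n$ with the following property. If $N\ge R_m$, $N'=\Gamma_mN$, and $\|w\|_{m+4}\le e^{N/2}$, then there is $w'\in E$ such that
\[
\|w'\|_{m+5}\le e^{N'/2},\qquad\|S_{N'}w'-S_Nw\|_{m+1}\le e^{-N/4}.
\]
\end{lemma}
\begin{proof}
By \eqref{Om}, there is $s$ with $U_{m+3}\subseteq e^{-a}U_{m+2}+e^{sa}U_{m+5}$ for all $a\ge1$. Take $\Gamma_m\ge\max\{\Lambda,4s+2\}$. For large $N$ we have $\|S_Nw\|_{m+3}\le BN^ne^{N/2}\le e^N$. With $a=2N$ we can thus write $S_Nw=u+w'$, where
\[
\|u\|_{m+2}\le e^{-N},\qquad\|w'\|_{m+5}\le e^{(2s+1)N}\le e^{N'/2}.
\]
Since $S_Nw-S_{N'}w'=(1-S_{N'})S_Nw+S_{N'}u$, Proposition \ref{prop-S} gives
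\[
\|S_Nw-S_{N'}w'\|_{m+1}\le e^{-N/2}+B(\Gamma_mN)^ne^{-N}.
\]
This is at most $e^{-N/4}$ once $N$ exceeds a bound depending only on $m$.
\end{proof}

We iterate this step while letting $m$ increase slowly.

\begin{proposition}\label{prop-corr}
For all $m\in\N$ and $\lambda>0$ there is $N^*$ with the following property. If $N\ge N^*$ and $\|w\|_{m+4}\le e^{N/2}$, then there is $z\in\Eo$ such that
\[
\|z-S_Nw\|_{m+1}\le2e^{-N/4},\qquad\|z-S_Mz\|_m\le e^{-\lambda\omega(M)}\quad\text{for all }M\ge\Lambda N .
\]
\end{proposition}
\begin{proof}
Since $\omega(t)=o(t)$, for each $i\ge m$ we can choose $R_i'\ge R_i$ such that
\begin{equation}\label{thresh}
5B(\Lambda\Gamma_it)^ne^{-t/4}\le e^{-(\lambda+i)\omega(\Lambda\Gamma_it)},\qquad t\ge R_i'.
\end{equation}
Set $N^*=R_m'$, and let $N$ and $w$ be as in the statement. Starting from $(i_0,N_0,w_0)=(m,N,w)$, we construct triples $(i_k,N_k,w_k)$ with
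\begin{equation}\label{inv}
N_k\ge R'_{i_k},\qquad\|w_k\|_{i_k+4}\le e^{N_k/2}.
\end{equation}
Given the $k$th triple, put $N_{k+1}=\Gamma_{i_k}N_k$. Lemma \ref{lem-step} provides $w_{k+1}$ with
\[
\|w_{k+1}\|_{i_k+5}\le e^{N_{k+1}/2},\qquad\|S_{N_{k+1}}w_{k+1}-S_{N_k}w_k\|_{i_k+1}\le e^{-N_k/4}.
\]
Let $i_{k+1}=i_k+1$ if $N_{k+1}\ge R'_{i_k+1}$, and $i_{k+1}=i_k$ otherwise. In both cases \eqref{inv} holds for $k+1$.

Since $N_k\to\infty$, the non-decreasing sequence $(i_k)$ tends to infinity. Consequently, $S_{N_k}w_k$ converges in $E$ to some $z$. As $N_{k+1}\ge N_k+4$,
\[
\|z-S_{N_k}w_k\|_{i_k+1}\le\sum_{r\ge k}e^{-N_r/4}\le2e^{-N_k/4}.
\]
The case $k=0$ is the first assertion. For $M\ge\Lambda N$, choose $k$ with $\Lambda N_k\le M<\Lambda N_{k+1}=\Lambda\Gamma_{i_k}N_k$. By \eqref{tail}, \eqref{inv}, and \eqref{thresh},
\[
\|z-S_Mz\|_{i_k}\le4BM^ne^{-N_k/4}+e^{-N_k/2}\le e^{-(\lambda+i_k)\omega(M)}.
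\]
This proves the second assertion. Moreover, $i_k\to\infty$ as $M\to\infty$, so that $z\in\Eo$ by Proposition \ref{prop-char}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-omega}]
We first prove the density. Let $v\in E^\infty$ and $m\in\N$. For all large $N$, Proposition \ref{prop-corr} applies to $w=v$. Together with Proposition \ref{prop-S}(ii), it gives $z\in\Eo$ with
\[
\|v-z\|_m\le BN^{-1}\|v\|_{m+1,n+1}+2e^{-N/4}.
\]
As $E^\infty$ is dense in $E$, so is $\Eo$.

We turn to $(\Omega)$. Let $m\in\N$ and $\lambda>0$, and put $\mu=(\lambda+1)L+2$. Let $l\ge m$ and $\nu\ge\mu$ be arbitrary. By Proposition \ref{prop-char} and rescaling, it suffices to find $C,\sigma>0$ such that for all $v\in\Eo$ with $|v|_{m+3,\mu}\le1$ and all $\varepsilon\in(0,1]$ there is $z\in\Eo$ with
\begin{equation}\label{goal}
|v-z|_{m,\lambda}\le\varepsilon,\qquad|z|_{l,\nu}\le C\varepsilon^{-\sigma}.
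\end{equation}
Choose $s$ with $U_{m+3}\subseteq e^{-a}U_{m+2}+e^{sa}U_{l+4}$ for $a\ge1$. Let $N_1\ge2$ be an integer that exceeds the number $N^*$ of Proposition \ref{prop-corr} for $(l,\nu)$ and satisfies $1\le\mu\omega(N)\le N/(2s)$ for all $N\ge N_1$. The constants below do not depend on $v$ or $N$.

For $N\ge N_1$, write $v=u+w$ with
\[
\|u\|_{m+2}\le e^{-\mu\omega(N)},\qquad\|w\|_{l+4}\le e^{s\mu\omega(N)}\le e^{N/2}.
\]
Proposition \ref{prop-corr} gives $z\in\Eo$ with $\|z-S_Nw\|_{l+1}\le2e^{-N/4}$ and $\|z-S_Mz\|_l\le e^{-\nu\omega(M)}$ for $M\ge\Lambda N$. From $v-z=(v-S_Nv)+S_Nu+(S_Nw-z)$ we obtain
\[
\|v-z\|_{m+1}\le(1+BN^n)e^{-\mu\omega(N)}+2e^{-N/4}\le Ce^{-(\mu-1)\omega(N)}.
\]
We also have $\|(1-S_M)(v-z)\|_m\le2e^{-\mu\omega(M)}$ for $M\ge\Lambda N$, and
\[
\|z\|_{l+1}\le BN^ne^{s\mu\omega(N)}+2\le Ce^{(s\mu+1)\omega(N)}.
\]
Two applications of \eqref{split} now yield
\[
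|v-z|_{m,\lambda}\le C_1e^{-\omega(N)},\qquad|z|_{l,\nu}\le C_1e^{\sigma_1\omega(N)},\qquad\sigma_1=(\nu+1)L+s\mu+1 .
\]
Given $\varepsilon$, take the least $N\ge N_1$ with $C_1e^{-\omega(N)}\le\varepsilon$. Either $N=N_1$, or $\omega(N)\le L\omega(N-1)+L\le L\log(C_1/\varepsilon)+L$. In both cases $e^{\omega(N)}\le C\varepsilon^{-L}$. Hence \eqref{goal} holds with $\sigma=L\sigma_1$.
\end{proof}

\section{Counterexamples}\label{sect-counter}

\subsection{Failure of quasinormability}
A non-zero quasianalytic function cannot decay arbitrarily fast. Quantitative forms of this principle go back to Hirschman \cite{Hirschman}; the following version suffices for us.

\begin{lemma}\label{lem-unique}
Let $\omega$ be a quasianalytic weight function or $\omega=\omega_1$. There is a convex increasing $W\colon[0,\infty)\to[0,\infty)$ with $W(t+1)-W(t)\to\infty$ such that $h(0)=0$ for every $h\in C^\infty([0,\infty))$ that satisfies
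\begin{equation}\label{decay}
\forall\lambda>0\ \exists C>0\ \forall j\in\N,\,t\ge0\colon\ |h^{(j)}(t)|\le C\Theta_\lambda(j)e^{-W(t)}.
\end{equation}
For $\omega=\omega_1$ one may take $W(t)=e^t$.
\end{lemma}
\begin{proof}
Let $\omega$ be a quasianalytic weight function. The set $\mathcal K$ of all $h$ with $|h^{(j)}|\le\Theta_1(j)$ on $[0,\infty)$ for every $j$ is compact in $C^\infty([0,\infty))$. By Lemma \ref{lem-weight}, the function $T(t)=\sup_jt^j/\Theta_1(j)$ satisfies $\int_1^\infty t^{-2}\log T(t)\,dt=\infty$. By the Denjoy--Carleman theorem \cite[Chapter IV]{Koosis}, no non-zero element of $\mathcal K$ vanishes on an interval. Hence, for $k\ge1$,
\[
\eta_k=\min\Big\{\sup_{[k,k+1]}|h|\ \Big|\ h\in\mathcal K,\ |h(0)|\ge1/k\Big\}>0 .
\]
Choose $W$ of the required type with $e^{-W(k)}<\eta_k$ for all $k\ge1$. If $h$ satisfies \eqref{decay}, we may normalize it so that $C=1$ for $\lambda=1$. Then $h\in\mathcal K$ and $\sup_{[k,k+1]}|h|<\eta_k$. Thus $|h(0)|<1/k$ for every $k$.

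Now let $\omega=\omega_1$ and $W(t)=e^t$. Then $\Theta_4(j)\le e^4j!\,4^{-j}$. By Taylor's formula, $h$ extends holomorphically to a neighborhood of the half-strip $\Sigma=\{\operatorname{Re}z\ge0,\ |\operatorname{Im}z|\le\pi\}$, with $|h(z)|\le C\exp(-e^{\operatorname{Re}z})$ on $\Sigma$. For each $c>0$, the function $h(z)\exp(c(e^{z/2}-1))$ tends to $0$ at infinity in $\Sigma$ and is bounded by $C$ on $\partial\Sigma$. It is therefore bounded by $C$ on $\Sigma$. Letting $c\to\infty$ gives $h=0$ on $(0,\infty)$, and so $h(0)=0$.
\end{proof}

\begin{proposition}\label{prop-univ}
Suppose that $G_0$ is not compact. Let $\omega$ be a quasianalytic weight function or $\omega=\omega_1$, and let $F$ be any Fr\'echet space. There is a continuous representation of $G$ on a quasinormable Fr\'echet space $E$ such that $F$ is isomorphic to a complemented subspace of $\Eo$. If $\omega=\omega_1$, then $E$ may be chosen to satisfy $(\Omega)$.
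\end{proposition}
\begin{proof}
\emph{The representation.} We realize $F$ as the closed subspace $\{z\mid z_r=\iota_rz_{r+1}\text{ for all }r\}$ of a product $Z=\prod_{r\in\N}Z_r$ of Banach spaces, with continuous linking maps $\iota_r\colon Z_{r+1}\to Z_r$. Define $(Q_+z)_r=z_r-\iota_rz_{r+1}$ for even $r$ and $(Q_+z)_r=0$ for odd $r$. Define $Q_-$ in the same way with the parities exchanged. Then $Q_\pm$ are continuous projections on $Z$, and $F=\ker Q_+\cap\ker Q_-$.

By the Cartan--Malcev--Iwasawa theorem \cite{Iwasawa}, $G_0$ contains a closed subgroup $H=\exp(\R X)$ isomorphic to $\R$. We may assume that $X=X_1$. The principal $\R$-bundle $G\to H\backslash G$ is trivial. So there is a closed set $Y\subseteq G$ such that $(t,y)\mapsto\exp(tX)y$ is a homeomorphism $\R\times Y\to G$, and we use $(t,y)$ as coordinates.

Take $W$ from Lemma \ref{lem-unique}. For $f\in C(G;Z)$, a compact set $K\subseteq G$, and a continuous seminorm $p$ on $Z$, put
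\[
p^\pm_K(f)=\sup_{t\ge0,\,x\in K}e^{W(t)}p\big(f(\exp(\pm tX)x)\big).
\]
Let $E$ be the space of all $f\in C(G;Z)$ such that $p_K^+(Q_+f)$ and $p_K^-(Q_-f)$ are finite for all $p$ and $K$. With these seminorms and those of $C(G;Z)$, it is a Fr\'echet space. The group $G$ acts on $E$ by right translations. For $f\in E$, enlarging $K$ and using $W(t+1)-W(t)\to\infty$ shows that $e^{W(t)}p(Q_\pm f(\exp(\pm tX)x))\to0$ as $t\to\infty$, uniformly for $x$ in compact sets. Hence the representation is continuous.

\emph{The properties of $E$.} Let $\mathcal R$ be the Fr\'echet space of all $f\in C(G;Z)$ for which all $p_K^\pm(f)$ are finite. Take a continuous $\theta\colon\R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, and set $Pf=\theta(t)Q_+f+(1-\theta(t))Q_-f$. The linear map
\[
C(G;Z)\times\mathcal R\to E,\qquad(f,g)\mapsto f-Pf+g,
\]
is well defined and continuous, because $Q_\pm(f-Pf)=0$ for $\pm t\ge1$. It is onto, because $Pf\in\mathcal R$ for $f\in E$. It thus suffices to verify the required properties for $C(G;Z)$ and $\mathcal R$. By stability under products, we may do so assuming that $Z$ is a Banach space.

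Multiplication by cut-off functions shows that $C(G;Z)$ satisfies $(\Omega)$. The topology of $\mathcal R$ is generated by the seminorms
\[
q_{K,j}(f)=\sup_{t\in\R,\,y\in K}e^{W(|t|+j)}\|f(t,y)\|,\qquad K\subseteq Y\text{ compact},\ j\in\N .
\]
Given $K$ and $j$, choose a compact neighborhood $K'$ of $K$ in $Y$. For $T\ge0$, let $\chi_T\colon G\to[0,1]$ be continuous, equal to $1$ on $[-T,T]\times K$, and supported in $[-T-1,T+1]\times K'$. If $q_{K',j+1}(f)\le1$, then for all $K''$ and $l$
\[
q_{K,j}(f-\chi_Tf)\le e^{W(T+j)-W(T+j+1)},\qquad q_{K'',l}(\chi_Tf)\le e^{W(T+l+1)}.
\]
Hence $\mathcal R$ is quasinormable. If $W(t)=e^t$, the second bound is a fixed negative power of the first, so that $\mathcal R$ satisfies $(\Omega)$.

\emph{The complemented subspace.} Constant functions with values in $F$ are invariant vectors of $E$. This gives a continuous map $F\to\Eo$. Conversely, let $f\in\Eo$ and $\ell\in Z'$, and put $h(t)=\ell(Q_\pm f(\exp(\pm tX)))$. Then
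\[
h^{(j)}(t)=(\pm1)^j\ell\big(Q_\pm(X^jf)(\exp(\pm tX))\big),
\]
so \eqref{decay} follows from the finiteness of the seminorms \eqref{def-Eo}. Lemma \ref{lem-unique} gives $h(0)=0$. Thus $Q_\pm f(e_G)=0$, that is, $f(e_G)\in F$. Evaluation at $e_G$ is therefore a continuous left inverse of $F\to\Eo$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-qn} and \ref{thm-end}(i)]
In Theorem \ref{thm-qn}, the implication (ii) $\Rightarrow$ (i) is \cite[Theorem 6.1]{DHV} if $\omega$ is non-quasianalytic, and it follows from Theorem \ref{thm-growth} if $G_0$ is compact. The converse implication and Theorem \ref{thm-end}(i) follow from Proposition \ref{prop-univ}, applied to a space $F$ that is not quasinormable.
\end{proof}

\subsection{A representation without analytic vectors}
We call $v$ \emph{analytic} if, for each continuous seminorm $p$, its orbit is real analytic as a map into the local Banach space of $p$. The radius of convergence may depend on $p$. The growth argument below is modeled on the counterexamples of Skoda \cite{Skoda} and Demailly \cite{Demailly} to the Serre problem.

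\begin{proof}[Proof of Theorem \ref{thm-end}(ii)]
Let $Z$ be the Fr\'echet space of entire functions vanishing at $0$, and define $T\colon Z\to Z$ by $(Ty)(z)=y(e^z-1)$. Translations define a continuous representation of $\R$ on
\[
E=\{g\in C(\R;Z)\mid g(x+1)+g(x-1)=Tg(x)\text{ for all }x\in\R\}.
\]
Solving the recurrence in both directions shows that restriction is an isomorphism of $E$ onto the non-zero space $\{g\in C([-1,1];Z)\mid g(1)+g(-1)=Tg(0)\}$. This is the range of the continuous projection
\[
g\mapsto g-\max\{x,0\}\big(g(1)+g(-1)-Tg(0)\big)
\]
on $C([-1,1];Z)$. The latter space satisfies $(\Omega)$. Indeed, let $r,R\ge1$ and $|g(x,z)|\le1$ for $|z|\le4r$. The Taylor polynomial of degree $J$ in $z$ approximates $g$ within $4^{-J}$ on $|z|\le r$, and it is bounded by $R^J$ on $|z|\le R$. Hence $E$ satisfies $(\Omega)$.

Let $g\in E$ be analytic and write $g(x,z)=\sum_{k\ge1}a_k(x)z^k$. Use the seminorm $\sup_{|z|\le1}|g(0,z)|$. After rescaling $g$, all $a_k$ extend holomorphically to one connected complex neighborhood of $[-2,2]$ and are bounded by $1$ there. By the two-constants theorem, there is $\theta\in(0,1)$ such that
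\[
\sup_{[-2,2]}|a_k|\le\Big(\sup_{[-1,1]}|a_k|\Big)^\theta,\qquad k\ge1 .
\]
Put $m(\rho)=\sup\{|g(x,z)|\mid|x|\le1,\ |z|\le\rho\}$, and let $\rho=(2r)^{1/\theta}$. Cauchy's estimates give $|a_k|\le m(\rho)^\theta(2r)^{-k}$ on $[-2,2]$. Thus $|g(x,z)|\le m(\rho)^\theta$ for $|x|\le2$ and $|z|\le r$. The equation defining $E$ then yields
\[
|g(x,e^z-1)|\le2m(\rho)^\theta,\qquad|x|\le1,\ |z|\le r .
\]
For large $r$, the image of the disc $|z|\le r$ under $e^z-1$ contains the circle $|w+1|=e^{r-\pi}$, and this circle encloses the disc $|w|\le\rho$. By the maximum principle, $m(\rho)\le2m(\rho)^\theta$ for all large $\rho$. So $m$ is bounded. Liouville's theorem gives $g(x,\cdot)=0$ for $|x|\le1$, whence $g=0$.
\end{proof}

\section{Weighted spaces of smooth and ultradifferentiable functions}\label{sect-weighted}

Let $E$ now be a solid right-invariant $(Bf)$-space on $G$ in the sense of \cite[Sections 7 and 8]{DHV}. This means that $E$ is a non-zero Banach space, continuously embedded in $L^1_{\mathrm{loc}}(G)$, with the following properties. If $f\in E$ and $g$ is measurable with $|g|\le|f|$ a.e., then $g\in E$ and $\|g\|_E\le\|f\|_E$. The right translations $R_yf=f(\,\cdot\,y)$ act on $E$ and are uniformly bounded for $y$ in compact sets. Finally, convolution $E\times C_c(G)\to E$ is well defined and separately continuous. The spaces $L^p(G)$ are examples.

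Let $\V$ be a weight function system, and regard the $X_i$ as left-invariant vector fields. The Fr\'echet spaces $\D_{E_\V}(G)$ and $\D^{(\omega)}_{E_\V}(G)$ consist of the smooth functions $f$ with $v_mX^\alpha f\in E$ for all $m,\alpha$ for which, respectively, the seminorms
\[
\|v_mX^\alpha f\|_E\qquad\text{and}\qquad\sup_{j\in\N}\ \max_{\alpha\in\{1,\dots,n\}^j}\frac{\|v_mX^\alpha f\|_E}{\Theta_\lambda(j)}
\]
are all finite. The next result contains Theorem \ref{thm-Lp}. In \cite{DHV}, the necessity in (i) is proved under the additional assumption that all left translations are uniformly bounded on $E$.

\begin{theorem}\label{thm-weighted}
\leavevmode
\begin{enumerate}[(i)]
\item Let $\mathcal F$ be $\D_{E_\V}(G)$, or $\D^{(\omega)}_{E_\V}(G)$ with $\omega$ non-quasianalytic. Then $\mathcal F$ is quasinormable if and only if \eqref{VQ} holds, and $\mathcal F$ satisfies $(\Omega)$ if and only if \eqref{VO} holds.
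\item If \eqref{VO} holds, then for every weight function $\omega$ the space $\D^{(\omega)}_{E_\V}(G)$ satisfies $(\Omega)$ and is dense in $\D_{E_\V}(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The sufficiency of \eqref{VQ} and \eqref{VO} is shown in \cite[Theorems 8.3 and 8.4]{DHV}. For the necessity we test on left translates of a bump function, as is done there, but we normalize each translate by its own norm.

Since $E*C_c(G)\subseteq E$, the space $E$ contains a non-zero continuous function. By solidity and right invariance, it contains the indicator function of every compact set. Choose $g\in C^\infty_c(G)$, of class $(\omega)$ in the ultradifferentiable case, that equals $1$ on a compact neighborhood $U$ of $e_G$. Put
\[
K=\operatorname{supp}g,\qquad g_x=g(x^{-1}\,\cdot\,),\qquad\nu(x)=\|1_{xU}\|_E>0 .
\]
Cover $K$ by finitely many sets $Uy_r$. Then $1_{xK}\le\sum_rR_{y_r^{-1}}1_{xU}$, so $\|1_{xK}\|_E\le C\nu(x)$ with $C$ independent of $x$. Moreover, $|X^\alpha g_x|\le\|X^\alpha g\|_\infty1_{xK}$. By solidity and \eqref{wfs}, for each absolutely convex $0$-neighborhood $V$ in $\mathcal F$ there are $j$, which may be taken arbitrarily large, and $c\in(0,1]$ such that
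\begin{equation}\label{bump}
\frac{c\,g_x}{v_j(x)\nu(x)}\in V,\qquad x\in G .
\end{equation}
By \eqref{wfs} for the compact set $U^{-1}$, for each $i$ there are $i'$ and $C$ with $v_i(x)\le Cv_{i'}(xy)$ for $x\in G$ and $y\in U$. Therefore
\[
O_i=\{f\in\mathcal F\mid\|f1_{xU}\|_E\le1/v_i(x)\text{ for all }x\in G\}
\]
is a $0$-neighborhood in $\mathcal F$. Suppose that $V\subseteq\varepsilon O_i+C'O_m$. Multiplying the function in \eqref{bump} by $1_{xU}$ and taking the norm in $E$, we obtain
\[
\frac{c}{v_j(x)}\le\frac{\varepsilon}{v_i(x)}+\frac{C'}{v_m(x)},\qquad x\in G .
\]
If $\mathcal F$ is quasinormable, then for each $i$ there is $V$ for which such an inclusion holds for all $m$ and $\varepsilon$, with some $C'=C'(m,\varepsilon)$. If $\mathcal F$ satisfies $(\Omega)$, one can take $C'=C\varepsilon^{-s}$ with $C,s$ independent of $\varepsilon$. Replacing $\varepsilon$ by $c\varepsilon$ gives \eqref{VQ} and \eqref{VO}, respectively.

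(ii) By (i), $\D_{E_\V}(G)$ satisfies $(\Omega)$. By \cite[Theorem 7.15]{DHV}, it is the space of smooth vectors for right translation on $E_\V=\{f\mid v_mf\in E\text{ for all }m\}$. Hence right translation is a continuous representation on $\D_{E_\V}(G)$, all of whose vectors are smooth. Since $\Theta_{\lambda+1}(i+j)\le C_i\Theta_\lambda(j)$, its space of vectors of class $(\omega)$ equals $\D^{(\omega)}_{E_\V}(G)$ as a Fr\'echet space. Theorem \ref{thm-omega} now gives the result.
\end{proof}

\end{document}
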